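\documentclass[12pt,reqno]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\PG}{\textup{PG}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title{On the diameter and the girth of the Lazebnik--Ustimenko graphs $D(k,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schliep's conjecture that, for each $k\ge4$ and all sufficiently large $q$, the components of $D(k,q)$ have diameter $2\lceil k/2\rceil+4$. We also prove the girth conjecture for $D(k,q)$ for all odd $q\ge49$ and all $k\le 2q-2$.
\end{abstract}

\maketitle

\section{Introduction}

The graph $D(k,q)$, where $k\ge2$ and $q$ is a power of a prime $p$, is a $q$-regular edge-transitive bipartite graph on $2q^k$ vertices, defined by a triangular system of quadratic equations over $\F_q$. Its connected components are pairwise isomorphic, and any one of them is denoted by $CD(k,q)$. Put $g_k=k+4$ for even $k$ and $g_k=k+5$ for odd $k$. Lazebnik and Ustimenko \cite{LU} introduced these graphs and showed that their girth is at least $g_k$. With Woldar \cite{LUW} they used the components to obtain dense graphs without short cycles. The surveys \cite{LSW,LW} give a full account.

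In 1994, Schliep \cite{Schliep} conjectured that for $k\ge4$ the {\bf diameter} of $CD(k,q)$ equals $g_k$, provided that $q$ is large enough; see also \cite{LSW,LW}. Sun \cite{Sun} proved the lower bound in this conjecture. As far as we know, the upper bound has been available only for the smallest values of $k$ and for pairs $(k,q)$ checked by computer.

In 1995, F\"uredi, Lazebnik, Seress, Ustimenko and Woldar \cite{FLSUW} made a conjecture on the {\bf girth}. In the form given in \cite{LW}, it says that $D(k,q)$ has girth $g_k$ for all $q\ge4$. They settled the case where $g_k/2$ divides $q-1$. Cheng, Chen and Tang \cite{CCT1,CCT2} extended this to a divisor of $q-1$ times a power of $p$. Rules that multiply a known value of the girth by $p$, and in certain cases by $2$, are given in \cite{Sun,XCT,CZTX}, and the case $k=2(p^r+1)p^e-4$ is treated in \cite{ZCTX}. Very recently, Zhang, Meng, Cheng, Tang and Ji \cite{ZMCTJ} proved the conjecture in characteristic $2$. In odd characteristic, apart from small cases and their multiples, these results require a special arithmetic relation between $k$ and $q$. For a general $k$ the conjecture was thus open even for large $q$.

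Here we prove the diameter conjecture, and we prove the girth conjecture for all odd $q\ge\max\{49,\,k/2+1\}$. The guiding idea comes from the work of Feng and Li \cite{FL} on O'Nan configurations in unitals: require the configuration to be fixed by an involution, and solve the few conditions that remain by a pigeonhole argument. Section 2 describes $D(k,q)$ by matrices and collects the known results that we use. In Section 3, we find cycles of length $g_k$ that are fixed by an involution. In Section 4, we show that a single suitably chosen cycle of this kind forces the diameter to be $g_k$.

\section{Preliminaries}

We keep the following notation for the whole paper. Put $n=\lceil k/2\rceil+2$, so that $n\ge3$, $g_k=2n$ and $k\in\{2n-5,\,2n-4\}$. A Laurent polynomial in $z$ is \textit{even} (\textit{odd}) if it involves only even (odd) powers of $z$. The $2\times2$ matrix units are denoted by $e_{ij}$. Constants implied by $O(\cdot)$ in Sections 3 and 4 depend only on $n$.

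The vertices of $D(k,q)$ are the \textit{points} $x\in\F_q^k$ and the \textit{lines} $y\in\F_q^k$. The point $x$ is adjacent to the line $y$ if and only if
\begin{equation}\label{eq_def}
\begin{gathered}
y_2-x_2=x_1y_1,\qquad y_3-x_3=x_1y_2,\\
y_i-x_i=\begin{cases}y_1x_{i-2},& i\equiv0,1\pmod4,\\ x_1y_{i-2},& i\equiv2,3\pmod 4,\end{cases}\qquad(i\ge4),
\end{gathered}
\end{equation}
where only the equations with index at most $k$ are kept. Each vertex has exactly one neighbour with a given first coordinate, so deleting the last coordinate is a covering map $D(k+1,q)\to D(k,q)$. Hence the girth of $D(k,q)$ and the diameter of $CD(k,q)$ are nondecreasing in $k$.

Let $\widehat G$ be the group of $2\times2$ matrices over $\F_q[z]/(z^n)$ whose diagonal entries are even with constant term $1$, whose other entries are odd, and whose determinant is $1$ modulo $z^3$. Let $G$ be the subgroup of matrices of determinant $1$. It contains the subgroups $X=\{E^+(a):a\in\F_q\}$ and $Y=\{E^-(a):a\in\F_q\}$, where
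\[
E^+(a)=I+aze_{12},\qquad E^-(a)=I+aze_{21}.
\]
The next lemma reflects the origin of $D(k,q)$ in an affine Lie algebra \cite{LU,LW}.

\begin{lemma}\label{lem_model}
The graph $D(2n-4,q)$ is isomorphic to the graph whose points are the cosets $gX$ and whose lines are the cosets $gY$, $g\in\widehat G$, a point being adjacent to a line when the two cosets meet. The point $0$ corresponds to $X$.
\end{lemma}
\begin{proof}
For $w\in\F_q^{2n-4}$, put
\[
M(w)=\begin{pmatrix}
1+w_2z^2+w_6z^4+w_{10}z^6+\cdots & w_4z^3+w_8z^5+\cdots\\
-w_3z^3-w_7z^5-\cdots & 1-w_2z^2-w_5z^4-w_9z^6-\cdots
\end{pmatrix},
\]
so that $z^j$ carries $w_{2j-3}$ and $w_{2j-2}$ for $3\le j\le n-1$. Each coset $gX$ contains exactly one matrix with no linear term in its upper right entry, and these matrices are the $P_x=M(x)-x_1ze_{21}$. Likewise the matrices $L_y=M(y)+y_1ze_{12}$ represent the cosets $gY$. By comparing linear terms, we see that $P_xX$ meets $L_yY$ if and only if $P_xE^+(y_1)=L_yE^-(-x_1)$. With superscripts denoting columns, this says that
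\[
L_y^{(1)}-P_x^{(1)}=x_1zL_y^{(2)},\qquad L_y^{(2)}-P_x^{(2)}=y_1zP_x^{(1)}.
\]
Equating coefficients gives exactly Eqn. \eqref{eq_def}.
\end{proof}

For a sequence $\alpha=(\alpha_1,\ldots,\alpha_r)$ of polynomials and for $a\in\F_q^r$, define the following matrices over $\F_q[z]$:
\[
T(\alpha)=\begin{pmatrix}\alpha_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}\alpha_r&1\\1&0\end{pmatrix},\qquad W(a)=T(a_1z,\ldots,a_rz).
\]
The coefficients of the entries of $W(a)$ are the polynomials $\rho_s$ of \cite{CCT1}. Since $W(a_1,a_2)=E^+(a_1)E^-(a_2)$, the walks of length $2r$ that start at $X$ are
\begin{equation}\label{eq_walk}
X,\quad E^+(a_1)Y,\quad E^+(a_1)E^-(a_2)X,\quad\ldots,\quad W(a)X\qquad(a\in\F_q^{2r}).
\end{equation}
Such a walk has no backtracking if and only if $a_2,\ldots,a_{2r}$ are nonzero. Together with the bound $\girth D(k,q)\ge2n$ of \cite{LU}, this gives the following criterion.

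\begin{lemma}\label{lem_crit}
If $W(a)\equiv I\pmod{z^n}$ for some $a\in(\F_q^*)^{2n}$, then $D(k,q)$ has girth $2n$.
\end{lemma}

The lower bound for the diameter is due to Sun \cite{Sun}. For completeness we derive it from the next lemma, which uses only half of the coordinates, as does Taranchuk's proof \cite{Tar} of the girth bound. We need Legendre's theorem, see \cite{Schmidt}: if $f\in\F_q(z)$ and $c,d\in\F_q[z]$ satisfy $\deg(f-d/c)=-2\deg c-j$ for an integer $j\ge1$, then $d/c$ is a convergent of $f$, and the next partial quotient has degree at least $j$.

\begin{lemma}\label{lem_lower}
For $k\ge4$, every path in $D(k,q)$ from the point $0$ to the point $(0,0,0,1,0,\ldots,0)$ has length at least $2n$.
\end{lemma}
\begin{proof}
Lift the path to a walk \eqref{eq_walk} without backtracking in $D(2n-4,q)$. It ends at a point $x$ with $x_2=0$ and $x_i=0$ for all odd $i$, so every matrix in $P_xX$ has bottom row $(0,1)$. The bottom row of $W(a)$ is therefore $(C,D)=(z^nc,\,1+z^nd)$ for some polynomials $c,d$. We have $\deg C=2r-1$ and
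\[
\frac DC=[0;a_{2r}z,\ldots,a_2z],\qquad \frac DC-\frac dc=\frac1{z^nc}.
\]
Legendre's theorem forces $n-\deg c\le1$. Hence $2r-1=n+\deg c\ge2n-1$.
\end{proof}

Finally, we recall two estimates for rational points.

\begin{thm}\label{thm_LW}\cite{LangWeil}
An absolutely irreducible projective variety of dimension $e\ge1$ defined over $\F_q$ has $q^e+O(q^{e-1/2})$ rational points, and $O(q^{e-1})$ of them lie on any given hyperplane that does not contain the variety. The constants depend only on the degree and on the dimension of the ambient space.
\end{thm}

\begin{thm}[Weil, see \cite{Rosen}]\label{thm_Weil}
Let $q$ be odd, and let $\Delta\in\F_q[t]$ be monic and squarefree of degree $2\gamma+2$. For a monic irreducible $\pi\in\F_q[t]$, let $\chi(\pi)$ be the quadratic residue symbol of $\Delta$ modulo $\pi$. Then
\[
\prod_\pi\big(1-\chi(\pi)\xi^{\deg\pi}\big)^{-1}=(1-\xi)\Lambda(\xi),\qquad \Lambda(\xi)=\prod_{j=1}^{2\gamma}(1-\omega_j\xi),\quad|\omega_j|=\sqrt q.
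\]
\end{thm}

\section{The girth of $D(k,q)$}

Our result on the girth is the following.

\begin{thm}\label{thm_girth}
The graph $D(k,q)$ has girth $g_k=2n$ in each of these cases:
\begin{enumerate}
\item[\textup{(a)}] $q$ is sufficiently large in terms of $k$;
\item[\textup{(b)}] $q$ is odd, $q\ge49$, and $n=p^en_0$ with $e\ge0$ and $n_0\le q+1$.
\end{enumerate}
In particular, this holds for all odd $q\ge49$ and $2\le k\le2q-2$.
\end{thm}

We look for a sequence as in Lemma \ref{lem_crit} of the form $a=(b,-b)$ with $b\in(\F_q^*)^n$. Put $\varepsilon=\operatorname{diag}(1,-1)$, and note that for any polynomial $\beta$ we have
\begin{equation}\label{eq_eps}
\varepsilon T(\beta)=-T(-\beta)\varepsilon.
\end{equation}

\begin{lemma}\label{lem_inv}
Let $b\in(\F_q^*)^n$ and $H=W(b)\varepsilon$. If $\tr H=\pm z^n$, then $W(b,-b)=I\pm z^nH$ for a suitable sign.
\end{lemma}
\begin{proof}
Eqn. \eqref{eq_eps} gives $H^2=(-1)^nW(b,-b)$. Since $\det H=(-1)^{n+1}$, the Cayley--Hamilton theorem gives $H^2=(\tr H)H+(-1)^nI$.
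\end{proof}

In this situation $g\mapsto HgH(0)^{-1}$ induces an involution of the graph in Lemma \ref{lem_model}, which rotates the cycle through half a turn. The symmetry replaces about $3n/2$ equations by about $n/2$. In characteristic $2$, the explicit cycles of \cite{ZMCTJ} have this same form, and Lemma \ref{lem_inv} corresponds to \cite[Lemma 8]{ZMCTJ}.

To solve the equation $\tr H=\pm z^n$, we first allow odd polynomials of any degree in place of the $b_iz$, because these solutions can be counted exactly. Related questions on linear partial quotients, with a prescribed denominator instead of a prescribed trace, are studied in \cite{Blackburn,Friesen}. For $m\ge0$, let $\cS_m$ be the set of sequences of nonzero odd polynomials whose degrees add up to $m$. The length of such a sequence has the parity of $m$. Put $\gamma=\lfloor(n-1)/2\rfloor$, and define
\begin{align*}
\Omega&=\{\alpha\in\cS_n:\ \tr(T(\alpha)\varepsilon)=\pm z^n\},\\
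\Omega_i&=\{\alpha\in\Omega:\ \deg\alpha_1=2(\gamma-i)+1\},\qquad 0\le i\le\gamma.
\end{align*}
Call a sequence \textit{linear} if all its entries have degree $1$. We need a linear member of $\Omega_\gamma$.

\begin{lemma}\label{lem_pigeon}
At most $(n-3)\sum_{i<\gamma}|\Omega_i|$ members of $\Omega_\gamma$ are not linear.
\end{lemma}
\begin{proof}
By Eqn. \eqref{eq_eps}, the rotation $\rho(\alpha)=(\alpha_2,\ldots,\alpha_r,-\alpha_1)$ multiplies $\tr(T(\alpha)\varepsilon)$ by $-1$, so it permutes $\Omega$. A nonlinear $\alpha\in\Omega_\gamma$ has an entry of degree at least $3$, and so it has at most $n-2$ entries. Therefore $\rho^j(\alpha)\in\bigcup_{i<\gamma}\Omega_i$ for some $j$ with $1\le j\le n-3$.
\end{proof}

\begin{lemma}\label{lem_euclid}
The top row of $T(\alpha)$ defines a bijection from $\cS_m$ to the set of pairs $(C,D)$ of coprime polynomials with $\deg C=m>\deg D$, of which one is odd and the other is even with constant term $1$.
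\end{lemma}
\begin{proof}
For $m=0$ the only pair is $(1,0)$, which belongs to the empty sequence. Appending an entry $\beta$ to a sequence changes the top row $(C,D)$ to $(\beta C+D,C)$, which is again a pair of the stated kind. Conversely, for a pair with $m\ge1$ we have $D\ne0$, and division with remainder gives $C=\beta D+D_1$ uniquely. Here $\beta$ is odd and nonzero, $D_1$ has the parity of $C$, and $D_1(0)=C(0)$. Thus $(D,D_1)$ is a pair of the same kind with smaller degree, and induction applies.
\end{proof}

For $\kappa\in\{1,-1\}\subseteq\F_q$, define
\[
F_\kappa(t,v)=\begin{cases}
tv^2+\kappa t^{\gamma+1}v+1,& n\text{ odd},\\
tv^2+(2+\kappa t^{\gamma+1})v+\kappa t^\gamma,& n\text{ even}.
\end{cases}
\]
Its discriminant with respect to $v$ is $\Delta=t(t^n-4)$ for odd $n$, and $\Delta=t^n+4$ for even $n$. Let $R_i(\kappa)$ be the number of pairs $(u,v)$ of polynomials in $\F_q[t]$ such that
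\begin{equation}\label{eq_uv}
u\text{ is monic of degree }i,\qquad\deg v<i,\qquad u\mid F_\kappa(t,v).
\end{equation}

\begin{lemma}\label{lem_count}
For $0\le i\le\gamma$, there is a map from $\Omega_i$ onto the set of triples $(\kappa,u,v)$ satisfying \eqref{eq_uv}, which is bijective for odd $n$ and $(q-1)$-to-one for even $n$. If $\alpha$ is mapped to $(\kappa,u,v)$, then the lower left entry of $T(\alpha)$ divides $zu(z^2)$.
\end{lemma}
\begin{proof}
Put $m=2i$ for odd $n$ and $m=2i+1$ for even $n$. Take $(\alpha_2,\ldots,\alpha_r)\in\cS_m$, and write
\[
T(\alpha_2,\ldots,\alpha_r)=\begin{pmatrix}C&D\\C'&D'\end{pmatrix},\qquad
T(\alpha_1,\ldots,\alpha_r)=\begin{pmatrix}\alpha_1C+C'&\alpha_1D+D'\\C&D\end{pmatrix}.
\]
The condition $\tr(T(\alpha)\varepsilon)=\kappa z^n$ reads $\alpha_1C=\kappa z^n+D-C'$. If a polynomial $\alpha_1$ satisfies it, then $\alpha_1$ is unique, odd and of degree $n-m=2(\gamma-i)+1$. The determinant of the first matrix shows that $DC'\equiv(-1)^n\pmod C$. Hence $\alpha_1$ exists if and only if
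\begin{equation}\label{eq_cong}
C\mid D^2+\kappa z^nD-(-1)^n.
\end{equation}
This condition implies that $C$ and $D$ are coprime. We now describe the pairs in Lemma \ref{lem_euclid} that satisfy it, writing $t=z^2$.

If $n$ is odd, then $C=u(t)/u(0)$ and $D=zv(t)$, where $u$ is monic of degree $i$, $u(0)\ne0$ and $\deg v<i$. Condition \eqref{eq_cong} becomes $u\mid F_\kappa(t,v)$, which by itself forces $u(0)\ne0$.

If $n$ is even, then $C=\lambda zu(t)$ and $D=1+tv(t)$, where $\lambda\in\F_q^*$, $u$ is monic of degree $i$ and $\deg v<i$. Condition \eqref{eq_cong} becomes $zu\mid z^2F_\kappa(t,v)$. The quotient would be an odd polynomial, so this is equivalent to $u\mid F_\kappa(t,v)$.
\end{proof}

\subsection{The case of large $q$}

Part (a) of Theorem \ref{thm_girth} follows from Lemmas \ref{lem_crit} and \ref{lem_inv} and the next lemma. Its last assertion is needed in Section 4.

\begin{lemma}\label{lem_large}
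If $q$ is sufficiently large in terms of $n$, then there is $b\in(\F_q^*)^n$ such that $W(b)=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ satisfies $A-D=\pm z^n$, and such that $\gcd(B,\,C,\,A+D)$ divides $z$.
\end{lemma}
\begin{proof}
Put $\Delta_0=t(t^n+4(-1)^n)$. Write a monic $u$ of degree $i\le\gamma$ as $u_1u_2$ with monic factors, where every prime factor of $u_1$ divides $\Delta_0$ and $u_2$ is coprime to $\Delta_0$. There are $O(1)$ choices for $u_1$, and then at most $q^{i-\deg u_1}$ choices for $u_2$. The polynomial $F_\kappa$ has at most $q^{\deg u_1}$ roots modulo $u_1$. By Hensel's lemma it has at most $2^i$ roots modulo $u_2$. Hence $R_i(\kappa)=O(q^i)$.

A root $v\in\overline\F_q(t)$ of $F_1$ would give an element $f\in\overline\F_q(z)$ with $f(f+z^n)=(-1)^n$. Such an $f$ is integral over $\overline\F_q[z]$, so both factors would be constant polynomials, which is absurd. Thus $F_1$, after removal of a factor $t$ if there is one, defines an absolutely irreducible plane curve. By Theorem \ref{thm_LW}, for large $q$ there are at least $q/3$ elements $\tau\in\F_q$ such that $\Delta_0(\tau)\ne0$ and $F_1(\tau,v)$ has a root in $\F_q$. Taking for $u$ the products of $\gamma$ distinct factors $t-\tau$, we obtain at least $\binom{\lceil q/3\rceil}{\gamma}$ solutions of \eqref{eq_uv} with $i=\gamma$ and $u$ coprime to $\Delta_0$.

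For large $q$ this number exceeds $(n-3)\sum_\kappa\sum_{i<\gamma}R_i(\kappa)=O(q^{\gamma-1})$. By Lemmas \ref{lem_pigeon} and \ref{lem_count}, one of these solutions comes from a linear sequence $(b_1z,\ldots,b_nz)\in\Omega$. A common divisor of $B$, $C$ and $A+D$ divides
\[
(A+D)^2-4BC=(A-D)^2+4(-1)^n=z^{2n}+4(-1)^n,
\]
so it is coprime to $u(z^2)$. Since $C$ divides $zu(z^2)$, this common divisor divides $z$.
\end{proof}

\subsection{An explicit range in odd characteristic}

We turn to part (b), where we may assume that $p\nmid n_0$. Suppose first that $n=n_0$. By Lemmas \ref{lem_pigeon} and \ref{lem_count}, the set $\Omega$ has a linear member if, for both values of $\kappa$,
\[
N:=R_\gamma(\kappa)-(n-3)\sum_{i<\gamma}R_i(\kappa)>0.
\]

The polynomial $\Delta$ is monic and squarefree of degree $2\gamma+2$, and we use the notation of Theorem \ref{thm_Weil}. The number of roots of $F_\kappa$ modulo $u$ is multiplicative in $u$, so $\sum_{i\ge0}R_i(\kappa)\xi^i$ is an Euler product. Let $\pi\ne t$ and $j\ge1$. If $\pi\nmid\Delta$, there are $1+\chi(\pi)$ roots modulo $\pi^j$. If $\pi\mid\Delta$, there is one root for $j=1$ and none for $j\ge2$. The factor at $\pi$ is therefore $(1+\xi^{\deg\pi})/(1-\chi(\pi)\xi^{\deg\pi})$. Modulo $t^j$ there is no root for odd $n$ and exactly one root for even $n$, so the factor at $t$ is $1/(1-\chi(t)\xi)$. Since $\prod_\pi(1+\xi^{\deg\pi})=(1-q\xi^2)/(1-q\xi)$, we obtain
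\begin{equation}\label{eq_gen}
\sum_{i\ge0}R_i(\kappa)\xi^i=\frac{(1-\xi)(1-q\xi^2)}{(1+\xi)(1-q\xi)}\,\Lambda(\xi).
\end{equation}

Put $\nu=n-2$ and $\delta=q-\nu$. Then $\nu\le2\gamma$ and $\delta\ge\max\{1,\,49-2\gamma\}$. Multiplying Eqn. \eqref{eq_gen} by $(1-\nu\xi)/(1-\xi)$, we see that $N$ is the coefficient of $\xi^\gamma$ in $\psi(\xi)\Lambda(\xi)$, where
\[
\psi(\xi)=\frac{(1-\nu\xi)(1-q\xi^2)}{(1+\xi)(1-q\xi)}.
\]
The only pole of $\psi$ in the disc $|\xi|\le q^{-1/2}$ is $1/q$, and the residue theorem gives
\[
N=\frac{\delta(q-1)}{q(q+1)}\,q^\gamma\Lambda(1/q)+\frac1{2\pi\mathrm i}\oint_{|\xi|=q^{-1/2}}\frac{\psi(\xi)\Lambda(\xi)}{\xi^{\gamma+1}}\,d\xi.
\]
By Theorem \ref{thm_Weil} we have $q^\gamma\Lambda(1/q)\ge(\sqrt q-1)^{2\gamma}$. On the circle we have $|\Lambda|\le4^\gamma$ and $|\psi|\le2(\sqrt q+\nu)/(\sqrt q-1)^2$. Hence $N>0$ as soon as
\[
\delta>\frac{2q(q+1)}{(q-1)(\sqrt q-1)^2}\,(\sqrt q+\nu)\left(\frac{4\sqrt q}{(\sqrt q-1)^2}\right)^{\gamma}.
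\]
For $q\ge49$ the first fraction is less than $3$, the second is at most $7/9$, and $\sqrt q\le(\delta+\nu)/7$. The right hand side is thus at most $\delta/3+7\gamma(7/9)^\gamma$, and it suffices to have $\delta>11\gamma(7/9)^\gamma$. The last expression is largest at $\gamma=4$ and decreases afterwards. It is less than $17$ for all $\gamma$, less than $3$ for $\gamma\ge17$, and less than $1$ for $\gamma\ge24$. So it is always less than $\max\{1,\,49-2\gamma\}$, and $N>0$.

By Lemma \ref{lem_inv}, for every $n_0$ with $3\le n_0\le q+1$ and $p\nmid n_0$ we now have a sequence $a\in(\F_q^*)^{2n_0}$ with $W(a)\equiv I\pmod{z^{n_0}}$. For $n_0=1$ and $n_0=2$ the sequences $(1,1)$ and $(1,1,-1,-1)$ have this property. Following \cite{Sun,CZTX}, we repeat $a$ a total of $p^e$ times. Since
\[
W(a)^{p^e}-I=(W(a)-I)^{p^e}\equiv0\pmod{z^{p^en_0}},
\]
Lemma \ref{lem_crit} applies with $n=p^en_0$. This proves Theorem \ref{thm_girth}.

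\medskip

For larger $k$, the conjectured value is correct up to a factor $1+4/q$.

\begin{cor}\label{cor_girth}
If $q\ge49$ is odd and $k>2q-2$, then $D(k,q)$ has girth less than $(1+4/q)(k+2)$.
\end{cor}
\begin{proof}
Xu, Cheng and Tang \cite{XCT} proved that $\girth D(2l+3,q)\le2\girth D(l,q)$ for even $l\ge2$. The same bound then holds for $D(2l+2,q)$. Choose $j\ge1$ with $2^jq<k+2\le2^{j+1}q$, and put $m=\lceil(k+2)/2^{j+1}\rceil$, so that $2\le m\le q$. By Theorem \ref{thm_girth}, the girth of $D(2m-2,q)$ is $2m+2$. Applying the bound $j$ times, we get
\[
\girth D(k,q)\le\girth D(2^{j+1}m-2,q)\le2^{j+1}(m+1)<k+2+2^{j+2},
\]
and $2^{j+2}<4(k+2)/q$.
\end{proof}

\section{The diameter of $CD(k,q)$}

We now prove Schliep's conjecture.

\begin{thm}\label{thm_diam}
For each $k\ge4$ there is a number $q_0(k)$ such that, for every prime power $q\ge q_0(k)$, the diameter of $CD(k,q)$ is $k+5$ if $k$ is odd and $k+4$ if $k$ is even.
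\end{thm}

The upper bound amounts to solving $W(a)\equiv g\pmod{z^n}$ with $a\in\F_q^{2n}$, for every $g\in G$. After homogenization, all these systems have the same points at infinity, and the cycle of Section 3 is one of them. We shall show that this point is nonsingular.

An element of $G$ is determined by its $(1,1)$, $(1,2)$ and $(2,1)$ entries. As its \textit{coordinates} we take the coefficients of $z^w$, $1\le w\le n-1$, in the $(1,1)$ entry for even $w$ and in the $(1,2)$ and $(2,1)$ entries for odd $w$. There are $d=n-1+\lfloor n/2\rfloor$ coordinates, and they all vanish at $I$. For $a=(a_1,\ldots,a_{2n})$, let $\mu_1(a),\ldots,\mu_d(a)$ be the coordinates of $W(a)$ modulo $z^n$. If $\mu_l$ is a coefficient of $z^{w_l}$, then it is a homogeneous polynomial of degree $w_l$ in $a$.

\begin{lemma}\label{lem_rank}
Let $b$ be as in Lemma \ref{lem_large}. Then the Jacobian matrix $(\partial\mu_l/\partial a_j)$ has rank $d$ at $a=(b,-b)$.
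\end{lemma}
\begin{proof}
Put $W_j=W(a_1,\ldots,a_j)$ and $K=W_{2n}$. By Lemma \ref{lem_inv} we have $K=I\pm z^nH$, where $H=W(b)\varepsilon$. The columns of $W_j$ are $\mathbf v_j$ and $\mathbf v_{j-1}$, where
\[
\mathbf v_0=(1,0)^\top,\qquad\mathbf v_{-1}=(0,1)^\top,\qquad\mathbf v_{j+1}=a_{j+1}z\mathbf v_j+\mathbf v_{j-1}.
\]
Write $\mathbf v_j=(U_j,V_j)^\top$. For $0\le j<2n$ we have
\[
\frac{\partial W(a)}{\partial a_{j+1}}=zW_je_{12}W_j^{-1}K\equiv(-1)^jz\begin{pmatrix}-U_jV_j&U_j^2\\-V_j^2&U_jV_j\end{pmatrix}\pmod{z^n}.
\]
A linear relation among the rows of the Jacobian matrix is therefore given by a quadratic form
\[
\Phi(U,V)=\varphi_1U^2+\varphi_2UV+\varphi_3V^2
\]
such that $\Phi(\mathbf v_j)$ has constant term $0$ for $0\le j<2n$. Here the $\varphi_i$ are polynomials in $z^{-1}$ of degree at most $n-2$, with $\varphi_1,\varphi_3$ even and $\varphi_2$ odd. We must show that $\Phi=0$.

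Let $\langle\cdot,\cdot\rangle$ be the polar form of $\Phi$. The coefficients of the form $\Phi\circ W_j$ are $\Phi(\mathbf v_j)$, $\langle\mathbf v_j,\mathbf v_{j-1}\rangle$ and $\Phi(\mathbf v_{j-1})$. We claim that for $0\le j\le2n$ they lie in $\F_q[z^{-1}]$ and are even, odd and even respectively. This is true for $j=0$. If it is true for some $j<2n$, then $\langle\mathbf v_j,\mathbf v_{j-1}\rangle\in z^{-1}\F_q[z^{-1}]$, and $\Phi(\mathbf v_j)\in z^{-2}\F_q[z^{-1}]$ because its constant term vanishes. The claim for $j+1$ now follows from
\begin{align*}
\Phi(\mathbf v_{j+1})&=a_{j+1}^2z^2\Phi(\mathbf v_j)+a_{j+1}z\langle\mathbf v_j,\mathbf v_{j-1}\rangle+\Phi(\mathbf v_{j-1}),\\
\langle\mathbf v_{j+1},\mathbf v_j\rangle&=2a_{j+1}z\Phi(\mathbf v_j)+\langle\mathbf v_j,\mathbf v_{j-1}\rangle.
\end{align*}
In particular, the coefficients of $\Phi\circ K-\Phi$ lie in $\F_q[z^{-1}]$. They also lie in $z^2\F_q[z]$, since $K\equiv I\pmod{z^n}$. Hence $\Phi\circ K=\Phi$.

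We have $\det K=1$ and $\tr K=2\pm z^{2n}$. Over the algebraic closure of $\F_q(z)$, the matrix $K$ thus has eigenvalues $\lambda,\lambda^{-1}$ with $\lambda^2\ne1$, and $\Phi$ vanishes on two independent eigenvectors of $K$. These are also eigenvectors of $H$, so the nonzero form
\[
\Psi(\mathbf v)=\det(\mathbf v,H\mathbf v)=CU^2-(A+D)UV+BV^2,\qquad\mathbf v=(U,V)^\top,
\]
vanishes on them too. It follows that $\Phi=f\Psi$ for some $f\in\F_q(z)$. The coefficients of $z^{n-2}\Phi$ are polynomials in $z$, and $\gcd(B,C,A+D)$ divides $z$, so $z^{n-1}f$ is a polynomial. In the equation
\[
z^{n-1}\varphi_2=-z^{n-1}f\cdot(A+D),
\]
the left hand side has degree less than $n$, while $\deg(A+D)=n$. Therefore $f=0$, and so $\Phi=0$.
\end{proof}

\begin{lemma}\label{lem_onto}
If $q$ is sufficiently large in terms of $n$, then for every $g\in G$ there is $a\in\F_q^{2n}$ with $W(a)\equiv g\pmod{z^n}$.
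\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_d$ be the coordinates of $g$. Consider the algebraic set $\mathcal V$ of points $(a:s)\in\PG(2n,\overline\F_q)$ defined by the homogeneous equations
\[
\mu_l(a)=c_ls^{w_l},\qquad 1\le l\le d.
\]
It contains the rational point $P=(b:-b:0)$, with $b$ as in Lemma \ref{lem_large}. By Lemma \ref{lem_rank}, these $d$ equations and the equation $s=0$ have linearly independent differentials at $P$. Hence $P$ lies on exactly one irreducible component $\mathcal Z$ of $\mathcal V$. This component has dimension $e=2n-d\ge1$ and is not contained in the hyperplane $s=0$.

The Frobenius map permutes the components of $\mathcal V$ and fixes $P$, so $\mathcal Z$ is defined over $\F_q$. Its degree is at most $n^d$ by B\'ezout's theorem. By Theorem \ref{thm_LW}, it has $q^e+O(q^{e-1/2})$ rational points with $s\ne0$, where the constant is independent of $g$ and $p$. For large $q$ there is thus a rational point $(a:1)$ on $\mathcal Z$, and $a$ is as required.
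\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_diam}]
Take $q$ so large that Lemma \ref{lem_onto} applies. Then $X$ and $Y$ generate $G$, and the component of the point $0$ in $D(2n-4,q)$ consists of the cosets contained in $G$. Given $g,g'\in G$, write $g^{-1}g'=E^+(a_1)E^-(a_2)\cdots E^-(a_{2n})$. The translate by $g$ of the walk \eqref{eq_walk} starts at $gX$ and reaches $g'Y$ after $2n-1$ steps. So every point of the component is within distance $2n-1$ of every line, and any two vertices are within distance $2n$. As $k\le2n-4$, the diameter of $CD(k,q)$ is at most $2n$.

The point $x=(0,0,0,1,0,\ldots,0)$ lies in the component of $0$, since $P_x=I+z^3e_{12}$ belongs to $G$. By Lemma \ref{lem_lower}, the diameter is at least $2n$.
\end{proof}

\section{Conclusion}

Feng and Li \cite{FL} found O'Nan configurations by restricting the search to those fixed by an involution. For cycles in $D(k,q)$, the same restriction leaves one equation for a trace, which we have solved by counting roots of quadratic congruences. A cycle obtained in this way is a nonsingular point at infinity of every system of equations that asks for a walk of length $g_k-1$ between a point and a line of one component. This settles Schliep's conjecture in all characteristics: for $k\ge4$ and large $q$, the diameter and the girth of $CD(k,q)$ both equal $g_k$. We have not tried to optimize $q_0(k)$.

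We have not proved the girth conjecture in full. By Theorem \ref{thm_girth} and \cite{ZMCTJ}, for a given $k$ it can fail only for the finitely many odd $q$ with $q<\max\{49,\,k/2+1\}$. For those with $q\ge49$, Corollary \ref{cor_girth} determines the girth up to a factor $1+4/q$.

\end{document}
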